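\documentclass{amsart}

\usepackage{amssymb, amscd, amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{MainCor}[MainThm]{Corollary}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Notation}{Notation}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\closure}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CDual}{\mathrm{CD}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\Ga}{\mathbf{G}_{a}}
\newcommand{\dirlim}{\varinjlim}
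\newcommand{\invlim}{\varprojlim}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sheafhom}{\alg{Hom}}
\DeclareMathOperator{\sheafext}{\alg{Ext}}

\title[Duality with affine coefficients]
{Duality for local fields with coefficients in affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Let $K$ be a complete discrete valuation field with perfect residue field of characteristic $p > 0$.
	Suzuki formulated the duality for $K$ with finite coefficients
	by means of sheaves on the category of fields.
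	We extend it to all commutative affine group schemes of finite type.
	Over $K$, the duality always holds in equal characteristic,
	and vector groups are the only obstruction in mixed characteristic.
	Over the ring of integers, it holds for every flat group in both characteristics,
	in a refinement of the fppf topology for which Cartier duality is exact.
	The proof uses dilatations to reduce to the multiplicative group
	and to the Brauer group of the closed unit disc.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

\subsection{Aim of the paper}

Let $K$ be a complete discrete valuation field
with ring of integers $\Order_{K}$ and perfect residue field $k$ of characteristic $p > 0$.
In \cite{Suz22}, Suzuki regards the cohomology of $K$
as a complex of sheaves on a category of fields over $k$.
His duality theorem, which reformulates results of B\'egueri \cite{Beg81}, Bester \cite{Bes78} and Kato,
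says that this construction turns the Cartier dual of a finite group scheme
into the derived dual with values in $\Z$.
A version for finite flat group schemes over $\Order_{K}$ is stated in \cite[Remark 2.7.6]{Suz22}.

The purpose of this paper is to remove the finiteness of the coefficients.
Every flat commutative affine group scheme $G$ of finite type
has a Cartier dual $G^{\CDual} = \sheafhom(G, \Gm)$, in general only an ind-scheme.
We determine exactly for which $G$ the duality holds, both over $K$ and over $\Order_{K}$.
Over $\Order_{K}$ there turns out to be no condition.
The group need not be smooth or have connected fibers,
and a torus is allowed to degenerate to a unipotent group.

Several cases of positive dimension are known.
Suzuki \cite{Suz20} treats tori, abelian varieties and $1$-motives over $K$.
In \cite[\S 4]{Suz22b} he treats relatively perfect unipotent groups in equal characteristic,
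with Kato's dual in place of the Cartier dual.
The closest earlier work is that of Rosengarten \cite{Ros23},
who proves local duality for all affine $G$ over $K$
when $K$ has equal characteristic and $k$ is finite.
His statement over rings of integers concerns almost all places of a global function field.
As far as we know, Theorem \ref{thm: main, integers} below is new even for finite $k$,
and even for the additive group over $\Z_{p}$.


\subsection{Main results}

By an \emph{affine group} over $K$ or $\Order_{K}$
we mean a flat commutative affine group scheme of finite type.
We use the rational and ind-rational \'etale sites
$\Spec k^{\rat}_{\et}$ and $\Spec k^{\ind\rat}_{\et}$ of \cite[\S 2.1]{Suz22}.
The objects of the first are the finite products of perfections of finitely generated fields over $k$.
The objects of the second are their filtered unions.
For $k' \in k^{\ind\rat}$, put
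	\[
		\alg{O}_{K}(k') = W(k') \mathbin{\hat{\tensor}}_{W(k)} \Order_{K},
		\qquad
		\alg{K}(k') = \alg{O}_{K}(k') \tensor_{\Order_{K}} K.
	\]
As $k'$ varies, the cohomology of these rings with coefficients in a sheaf $F$ defines complexes
$R \alg{\Gamma}(\Order_{K}, F)$ and $R \alg{\Gamma}(K, F)$ on $\Spec k^{\ind\rat}_{\et}$.
The mapping fiber of the restriction from the former to the latter
is the cohomology with support $R \alg{\Gamma}_{x}(\Order_{K}, F)$.
We write $R \sheafhom_{k}$ for the derived sheaf-Hom on $\Spec k^{\ind\rat}_{\et}$.
The cup product and the valuation define the morphisms in the following two theorems.

\begin{MainThm} \label{thm: main, field}
	Let $G$ be an affine group over $K$.
	Take cohomology in the fppf topology and consider the morphism
		\[
			\theta_{K} \colon
			R \alg{\Gamma}(K, G^{\CDual})
			\to
			R \sheafhom_{k}(R \alg{\Gamma}(K, G), \Z).
		\]
	\begin{enumerate}
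		\item
			If $K$ has equal characteristic,
			then $\theta_{K}$ is an isomorphism on $\Spec k^{\rat}_{\et}$.
		\item
			If $K$ has mixed characteristic,
			then the same holds if and only if $G$ contains no copy of $\Ga$.
			If the unipotent part of $G$ has dimension $r$,
			then the cone of $R \Gamma(k, \theta_{K})$ is isomorphic to $K^{r}[-2]$.
	\end{enumerate}
\end{MainThm}

For finite $G$, one may replace $\Z$ by $\Q / \Z[-1]$,
and this is the duality of \cite{Suz22}.

Over $\Order_{K}$ we use the \emph{split topology}.
It is generated by \'etale coverings and
by the finite, finitely presented ring extensions that split as extensions of modules.
It is finer than the fppf topology,
but gives the same cohomology for affine groups and for \'etale locally constant sheaves.

\begin{MainThm} \label{thm: main, integers}
	Let $G$ be an affine group over $\Order_{K}$, with $K$ of any characteristic.
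	Take cohomology in the split topology.
	Then
		\[
			\theta_{x} \colon
			R \alg{\Gamma}_{x}(\Order_{K}, G^{\CDual})
			\to
			R \sheafhom_{k}(R \alg{\Gamma}(\Order_{K}, G), \Z[-1])
		\]
	is an isomorphism on $\Spec k^{\rat}_{\et}$.
\end{MainThm}

Suppose, for instance, that $k$ is algebraically closed and $G$ is smooth.
Then $R \alg{\Gamma}(\Order_{K}, G)$ is the proalgebraic group $\alg{G}$ of integral points of $G$.
The theorem describes its homotopy groups in the sense of Serre \cite{Ser60}:
	\[
		H^{2}_{x}(\Order_{K}, G^{\CDual}) = \Hom(\pi_{0}(\alg{G}), \Q / \Z),
		\quad
		H^{3}_{x}(\Order_{K}, G^{\CDual}) = \Hom(\pi_{1}(\alg{G}), \Q / \Z),
	\]
where the homomorphisms are continuous,
and the other cohomology groups with support vanish.
This extends Serre's local class field theory \cite{Ser61} from $\Gm$ to all smooth affine groups.
For finite residue fields we obtain the following.

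\begin{MainCor} \label{cor: main, finite residue field}
	Let $k$ be finite and $G$ an affine group over $\Order_{K}$.
	For every $i$, the cup product
		\[
			H^{i}(\Order_{K}, G) \times H^{3 - i}_{x}(\Order_{K}, G^{\CDual})
			\to
			H^{3}_{x}(\Order_{K}, \Gm) = \Q / \Z
		\]
	is a Pontryagin duality between a profinite group and a discrete torsion group.
\end{MainCor}

Thus the obstruction in Theorem \ref{thm: main, field} disappears over $\Order_{K}$.
The Cartier dual of $\Ga$ has no cohomology over $\Q_{p}$,
and yet $H^{3}(\Z_{p}, \Ga^{\CDual}) = \Q_{p} / \Z_{p}$.

We leave two questions open.
We do not treat non-affine group schemes over $\Order_{K}$
(over $K$, see Remark \ref{rmk: non-affine groups}).
We also do not know whether the fppf topology suffices in Theorem \ref{thm: main, integers} for every $G$.
It does when $G$ is finite, of multiplicative type, or $\Ga$.


\subsection{Organization}

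In Section \ref{sec: Cartier duals as sheaves},
we show that Cartier duality is exact in the split topology and we construct the duality morphisms.

Section \ref{sec: duality for the ring of integers} contains the proof of Theorem \ref{thm: main, integers}.
The main case is the group $1 + t \Order_{K}[[t]]$ of big Witt vectors.
Its Cartier dual is the sheaf of units on the affine line,
so the cohomology of the dual is the Brauer group of the henselian closed unit disc.
We analyze this group with Kato's refined Swan conductor.
This case is close in spirit to the duality for two-dimensional local rings
of Saito \cite{Sai87} and Suzuki \cite{Suz22b}, which we do not use.
The idea of studying the dual of $\Ga$ through the Brauer group of the affine line
appears, over fields, in \cite{Ros23}.
The case of big Witt vectors implies that of $\Ga$.
We then show that the cone of $\theta_{x}$ is unchanged by dilatations
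and dies in the limit of the dilatations at the origin.
The duality for finite flat group schemes over $\Order_{K}$ is not used in this proof.

In Section \ref{sec: duality for the field},
we deduce Theorem \ref{thm: main, field}
from Theorem \ref{thm: main, integers} and the results of \cite{Suz22}.

\begin{Notation}
	All group schemes are commutative.
	We fix a prime element $\varpi$ of $\Order_{K}$.
	We write $\Br = H^{2}_{\et}(\;\cdot\;, \Gm)$,
	and $R \Hom_{k}$, $\Ext_{k}^{i}$ for the global Ext functors of $\Spec k^{\ind\rat}_{\et}$.
	Cones, limits and colimits of complexes are taken in the usual enhancements of derived categories.
	We ignore set-theoretic issues.

	We use the following facts on an affine proalgebraic group $A$ over $k$,
	from \cite[Theorem 2.1.5]{Suz22} and \cite[\S\S 3.4, 5.4, 10]{Ser60}.
	We have $\Hom_{k}(A, \Z) = 0$.
	The groups $\Ext_{k}^{i}(A, \Z)$ take filtered inverse limits in $A$ to direct limits,
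	and they commute with filtered unions of algebraic extensions of $k$.
	If $k$ is algebraically closed,
	then $\Ext_{k}^{i + 1}(A, \Z)$ is the Pontryagin dual of $\pi_{i}(A)$,
	which is zero for $i \ge 2$.
\end{Notation}


\section{Cartier duals as sheaves}
\label{sec: Cartier duals as sheaves}

\subsection{The split topology}

\begin{Def}
	A ring homomorphism $R \to R'$ is a \emph{split cover}
	if $R'$ is finitely presented as an $R$-module and $R \to R'$ has an $R$-linear retraction.
	The \emph{split topology} on affine schemes is generated by \'etale coverings and split covers.
\end{Def}

This is a finite variant of the canonical topology on affine schemes, for which see \cite{AF22}.
Split covers are stable under composition and base change.
The retraction contracts the augmented Amitsur complex $0 \to R \to R' \to R' \tensor_{R} R' \to \cdots$,
so quasi-coherent modules and affine schemes define sheaves.
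A faithfully flat finite locally free extension is a split cover.
Hence the split topology is finer than the fppf topology (\cite[Tag 05WN]{Stacks}).
Since coverings are finitely presented,
cohomology commutes with filtered direct limits of sheaves.
It also commutes with filtered direct limits of rings if the coefficient sheaf does.
From now on, cohomology is taken in the split topology unless otherwise noted.

\begin{Lem} \label{lem: finite algebras suffice}
	Let $A$ be a henselian local ring, possibly a field.
	Every covering of a finite $A$-algebra is refined by a split cover.
	A sheaf that vanishes on all finite $A$-algebras has trivial cohomology on them.
	The same holds for the fppf topology, with finite locally free covers in place of split covers.
\end{Lem}

\begin{proof}
	A finite $A$-algebra is a product of henselian local rings,
	so its \'etale coverings are refined by finite \'etale ones.
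	This gives the first statement.
	The second follows by Cartan's criterion,
	since tensor products of finite algebras are finite.
	The proof for the fppf topology is the same.
\end{proof}

\begin{Prop} \label{prop: comparison with etale cohomology}
	Let $G$ be a smooth affine group scheme or an \'etale locally constant sheaf over a ring $R$.
	Then $R \Gamma(R, G) = R \Gamma(R_{\et}, G)$.
\end{Prop}

\begin{proof}
	By Lemma \ref{lem: finite algebras suffice} and Cartan's criterion,
	it suffices to prove the following:
	if $A$ is a strictly henselian $R$-algebra and $A \to B$ is a split cover,
	then the complex
		\[
			G(B^{\bullet}) = [0 \to G(A) \to G(B) \to G(B \tensor_{A} B) \to \cdots]
		\]
	is exact.
	By a limit argument, we may assume that
	$A$ is a strict henselization of a finitely generated $\Z$-algebra.
	Let $\ideal{m}$ be its maximal ideal,
	and let $B_{n}^{\bullet}$ be the augmented Amitsur complex of
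	$A / \ideal{m}^{n} \to B / \ideal{m}^{n} B$.

	The complex $G(B_{1}^{\bullet})$ is exact.
	Indeed, the cover is flat,
	and strictly henselian rings have no higher fppf cohomology with coefficients in $G$
	(\cite[Th\'eor\`eme 11.7]{Gro68}).
	Each $B_{n}^{\bullet}$ is exact,
	hence so is the kernel $J_{n}^{\bullet}$ of $B_{n + 1}^{\bullet} \onto B_{n}^{\bullet}$.
	Smoothness gives exact sequences
		\[
			0 \to \Lie(G) \tensor_{A} J_{n}^{\bullet}
			\to G(B_{n + 1}^{\bullet}) \to G(B_{n}^{\bullet}) \to 0.
		\]
	Therefore all the complexes $G(B_{n}^{\bullet})$ are exact, and so is their inverse limit.
	Thus a cocycle of $G(B^{\bullet})$ becomes a coboundary over the completion of $A$.
	Being a coboundary amounts to solving finitely many polynomial equations over $A$.
	We conclude by Artin approximation (\cite[Tag 07QY]{Stacks}).
\end{proof}

For a sheaf $F$ over $K$, let $j_{\ast} F$ be the sheaf $R \mapsto F(R[1 / \varpi])$ over $\Order_{K}$.

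\begin{Lem} \label{lem: pushforward from the generic fiber}
	We have $R \Gamma(\Order_{K}, j_{\ast} F) = R \Gamma(K, F)$.
\end{Lem}

\begin{proof}
	By Lemma \ref{lem: finite algebras suffice},
	it is enough to show that $R^{q} j_{\ast} F$ vanishes on finite $\Order_{K}$-algebras $R$ for $q \ge 1$.
	By the same lemma, this follows once every split cover $S$ of $R_{K} = R[1 / \varpi]$
	is the generic fiber of a split cover of $R$.

	Write $S = R_{K} \oplus M$ as a module.
	Choose $n$ such that $\varpi^{n} R$ is torsion-free, and view it inside $R_{K}$.
	Choose a finitely generated $R$-submodule $M_{0} \subset M$ spanning $M$.
	After multiplying $M_{0}$ by a large power of $\varpi$,
	we have $M_{0} M_{0} \subset \varpi^{n} R \oplus M_{0}$.
	The multiplication of $S$ then makes $R \oplus M_{0}$ an $R$-algebra with generic fiber $S$.
\end{proof}


\subsection{Exactness of Cartier duality}

In this subsection, $O$ is a field or a discrete valuation ring, and $G$ is an affine group over $O$.
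Its coordinate ring $O[G]$ is the filtered union of its finite free submodules $C$
that the comultiplication maps into $C \tensor C$.
Indeed, $O[G]$ is a union of finitely generated subcomodules (\cite[\S 1.5]{Ser68}),
and one takes their modules of matrix coefficients.
For such a $C$, the dual $B = C^{\vee}$ is a finite free commutative $O$-algebra.
The identity element of $C \tensor C^{\vee}$ is a character of $G_{B}$,
which we call \emph{tautological}.

\begin{Lem} \label{lem: smooth resolution}
	There is an exact sequence $0 \to G \to G^{0} \to G^{1} \to 0$,
	where $G^{0}$ and $G^{1}$ are smooth affine groups with connected fibers.
\end{Lem}

\begin{proof}
	If $C$ generates the algebra $O[G]$,
	then the tautological character is a closed immersion $G \into G^{0} = \Res_{B / O} \Gm$.
	The fppf quotient $G^{1}$ is a separated flat group scheme of finite type,
	and it is affine because its generic fiber is
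	(\cite[Th\'eor\`eme 4.C, Proposition 2.3.1]{Ana73}).
	It inherits smoothness and connectedness of the fibers from $G^{0}$.
\end{proof}

With Proposition \ref{prop: comparison with etale cohomology},
this shows that the split and fppf cohomology of $G$ agree.

\begin{Prop} \label{prop: Cartier duality is exact}
	If $0 \to G' \to G \to G'' \to 0$ is an exact sequence of affine groups over $O$,
	then $0 \to (G'')^{\CDual} \to G^{\CDual} \to (G')^{\CDual} \to 0$ is exact in the split topology.
\end{Prop}

\begin{proof}
	Only the surjectivity needs a proof.
	Let $R$ be an $O$-algebra and $\chi$ a character of $G'_{R}$.
	The functions $d$ on $G_{R}$ that satisfy $d(g + g') = d(g) \chi(g')$ for $g' \in G'$
	are the sections of a line bundle on $G''_{R}$, trivialized along the zero section.
	As $G''_{R}$ is affine, there is such a function with $d(0) = 1$.

	Let $C \subset O[G]$ be as above and let $C'$ be its image in $O[G']$.
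	Put $B = C^{\vee}$ and $B' = (C')^{\vee} \subset B$.
	If $C$ is large, then $d$ and $\chi$ come from elements of $C \tensor R$ and $C' \tensor R$
	that satisfy the same identities.
	These identities say that $\chi \colon B' \to R$ is an algebra homomorphism
	and that $d \colon B \to R$ is $B'$-linear with $d(1) = 1$.
	Hence $R \to B \tensor_{B'} R$ is a split cover.
	Over this cover, the tautological character extends $\chi$.
\end{proof}


\subsection{The duality morphisms}
\label{sec: duality morphisms}

For a bounded below complex of sheaves $F$ over $\Order_{K}$,
let $F_{x}$ be the mapping fiber of $F \to R j_{\ast} F_{K}$,
and put $R \Gamma_{x}(\;\cdot\;, F) = R \Gamma(\;\cdot\;, F_{x})$.
The functor $k' \mapsto \alg{O}_{K}(k')$ preserves \'etale coverings and their fiber products.
The associated derived pushforward to $\Spec k^{\ind\rat}_{\et}$ is $R \alg{\Gamma}(\Order_{K}, \;\cdot\;)$.
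Applied to $R j_{\ast} F_{K}$ and $F_{x}$,
it gives $R \alg{\Gamma}(K, F)$ and $R \alg{\Gamma}_{x}(\Order_{K}, F)$.

Let $G$ be a smooth affine group over $\Order_{K}$.
By completeness, any \'etale covering of $\alg{O}_{K}(k')$ is refined by $\alg{O}_{K}(k'')$
for an \'etale covering $k''$ of $k'$.
Hence $R \alg{\Gamma}(\Order_{K}, G)$ is the sheaf
	\[
		\alg{G} \colon k' \mapsto G(\alg{O}_{K}(k')).
	\]
This is an affine proalgebraic group, the perfect Greenberg transform of $G$.
For $G = \Gm$ it is denoted by $\alg{U}_{K}$.
We have $R \alg{\Gamma}(K, \Gm) = \alg{K}^{\times}$ by \cite[Proposition 2.4.4]{Suz22}.
The valuation thus gives trace morphisms
	\[
		R \alg{\Gamma}(K, \Gm) \to \Z,
		\qquad
		R \alg{\Gamma}_{x}(\Order_{K}, \Gm) \cong \Z[-1].
	\]
For a perfect field $k'$, the induced map
	\[
		\partial \colon \Br(\alg{K}(k')) \to H^{3}_{x}(\alg{O}_{K}(k'), \Gm) = H^{1}(k', \Q / \Z)
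	\]
is the usual residue map up to sign.

For an affine group $G$ over $\Order_{K}$,
evaluation of characters gives a morphism $(G^{\CDual})_{x} \to R \sheafhom(G, (\Gm)_{x})$.
We apply $R \alg{\Gamma}(\Order_{K}, \;\cdot\;)$,
use its functoriality as in \cite[Proposition 2.4.3]{Suz22},
and compose with the trace.
This defines $\theta_{x}$.
The morphism $\theta_{K}$ is defined in the same way.
We use the same symbols for the morphisms on global sections.
They fit in a square
	\begin{equation} \label{eq: compatibility square}
		\begin{CD}
				R \Gamma(K, G^{\CDual})
			@> \theta_{K} >>
				R \Hom_{k}(R \alg{\Gamma}(K, G), \Z)
			\\
			@VVV
			@VVV
			\\
				R \Gamma_{x}(\Order_{K}, G^{\CDual})[1]
			@> \theta_{x} >>
				R \Hom_{k}(R \alg{\Gamma}(\Order_{K}, G), \Z)
		\end{CD}
	\end{equation}
that commutes up to sign and is functorial in $G$.

Let $G$ be smooth, $k'$ a perfect field over $k$ and $g \in \alg{G}(k')$.
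A class $e \in \Ext_{k}^{2}(\alg{G}, \Z)$ has a \emph{value}
$e(g) \in H^{2}(k', \Z) = H^{1}(k', \Q / \Z)$, obtained by pulling back along $g$.
By construction,
	\begin{equation} \label{eq: value is cup product}
		\theta_{x}(\alpha)(g) = \alpha \cup g \in H^{3}_{x}(\alg{O}_{K}(k'), \Gm)
		\quad \text{for} \quad
		\alpha \in H^{3}_{x}(\Order_{K}, G^{\CDual}).
	\end{equation}

If $k' \in k^{\rat}$ is a field,
then the localization of $\Spec k^{\ind\rat}_{\et}$ at $k'$ is the ind-rational \'etale site of $k'$
(\cite[\S 2.1]{Suz22}).
Taking sections of $\theta_{x}$ and $\theta_{K}$ over $k'$ amounts to replacing $K$ by $\alg{K}(k')$.
So it suffices to prove both theorems on global sections, for all $K$.
We denote the cones of $\theta_{x}$ and $\theta_{K}$ on global sections by
	\[
		\Delta(G)
		\quad \text{and} \quad
		\Delta_{K}(G).
	\]
They are contravariant in $G$.
By Proposition \ref{prop: Cartier duality is exact},
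they take short exact sequences of affine groups to distinguished triangles.


\section{Duality for the ring of integers}
\label{sec: duality for the ring of integers}

\subsection{Reduction to an algebraically closed residue field}

By Lemma \ref{lem: smooth resolution}, it is enough to prove $\Delta(G) = 0$ for smooth $G$.
The constructions and results of Section \ref{sec: Cartier duals as sheaves}
apply equally when $\Order_{K}$ is only henselian and excellent.
The source and the target of $\theta_{x}$ are concentrated in non-negative degrees.
Both satisfy Galois descent for finite unramified extensions,
and both commute with the direct limit over these extensions.
Hence $\Delta(G)$ is obtained by applying $R \Gamma(\Gal(\closure{k} / k), \;\cdot\;)$
to the corresponding cone for the strict henselization of $\Order_{K}$.

\emph{From here to the end of Section \ref{sec: dilatations},
we assume that $\Order_{K}$ is an excellent henselian discrete valuation ring
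with algebraically closed residue field $k$.}
The field $K$ then has cohomological dimension at most $1$ and trivial Brauer group.


\subsection{Cohomology of the affine line}

Let $X = \Spec \Order_{K}[u]$ and let $Y$ be its special fiber.
Let $X^{h}$ be the henselization of $X$ along $Y$.
Let $E$ be the fraction field of the henselian local ring of $X$ at the generic point of $Y$.
Its residue field is $k(u)$.

\begin{Prop} \label{prop: cohomology with support of the line}
	We have $H^{1}_{Y}(X, \Gm) = \Z$ and $H^{q}_{Y}(X, \Gm) = 0$ for $q \ne 1, 3$.
	The restriction map of Brauer groups factors as
		\[
			\Br(X^{h}_{K}) \onto H^{3}_{Y}(X, \Gm) \into \Br(E).
		\]
\end{Prop}

\begin{proof}
	For $q \le 2$, use $\Pic(X) = \Pic(X_{K}) = 0$ and the injectivity of $\Br(X) \to \Br(X_{K})$.
	For $q \ge 3$, the groups are torsion, since $X$ and $X_{K}$ are regular.

	Let $l$ be a prime and let $M$ be the complex of \'etale sheaves
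	$\Gm \xrightarrow{l} \Gm$ in degrees $0$ and $1$.
	Its cohomology sheaves are killed by $l$.
	By Gabber's affine base change theorem \cite{Gab94},
	torsion sheaves have the same cohomology on $X^{h}$ and on the affine curve $Y$.
	Hence $H^{q}(X^{h}, M) = 0$ for $q \ge 3$.
	The same vanishing holds for $X^{h}_{K}$.
	Indeed, if $l$ is invertible in $K$,
	then $M = \mu_{l}$ on $X^{h}_{K}$, which is a limit of affine curves over $K$.
	If $l = 0$ in $K$, then the affine scheme $X^{h}_{K}$ has $l$-cohomological dimension at most $1$
	(\cite[X, Th\'eor\`eme 5.1]{AGV73}).
	By excision, $H^{q}_{Y}(X, M) = 0$ for $q \ge 4$.
	It follows that $H^{q}_{Y}(X, \Gm) = 0$ for $q \ge 4$ and that $H^{3}(X^{h}, \Gm) = 0$.
	The latter gives the stated surjection.

	The field $k(u)$ has no higher cohomology with coefficients in $\Gm$.
	So the local cohomology group $H^{3}$ at the generic point of $Y$ is $\Br(E)$.
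	The kernel of $H^{3}_{Y}(X, \Gm) \to \Br(E)$ is generated by
	the images of the groups $H^{3}_{y}(X, \Gm)$ for closed points $y \in Y$.
	These vanish by purity for the Brauer group in dimension two (\cite[Th\'eor\`eme 6.1]{Gro68}).
\end{proof}

\begin{Prop} \label{prop: the line is locally acyclic}
	Let $R$ be a finite algebra over $\Order_{K}$ or over $K$, and let $q \ge 1$.
	Every class in $H^{q}(R[u], \Gm)$ dies over a faithfully flat finite locally free extension of $R$.
\end{Prop}

\begin{proof}
	We may assume that $R$ is local.
	The higher cohomology of $\Gm$ on an affine scheme does not change modulo nilpotents.
	The case of $K$-algebras therefore follows from $H^{q}(\closure{K}[u], \Gm) = 0$.

	Let $\closure{\Order}$ be the ring of integers of $\closure{K}$.
	We first note that $H^{q}(\closure{\Order}[u], \Gm) = 0$.
	This is clear for $q = 1$.
	For $q \ge 2$, apply Proposition \ref{prop: cohomology with support of the line}
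	to the finite extensions of $K$ and pass to the limit.
	The union of the corresponding fields $E$ is algebraic over $\closure{K}(u)$,
	so its Brauer group is zero by Tsen's theorem.
	Hence the cohomology with support vanishes in the limit in degrees $\ge 2$,
	which gives the claim.

	Now let $R$ be finite over $\Order_{K}$.
	Starting from $R \tensor_{\Order_{K}} \closure{\Order}$,
	repeatedly adjoin roots of monic polynomials and pass to local factors.
	We obtain a filtered union of finite free local $R$-algebras
	in which every non-constant monic polynomial has a root.
	Let $S$ be its maximal reduced quotient.
	It is enough to show that $H^{q}(S[u], \Gm) = 0$.

	If $\varpi = 0$ in $S$, then $S = k$ and we are done.
	Otherwise $\varpi$ lies in no minimal prime of $S$, so $S \subset S[1 / \varpi]$.
	The latter ring is reduced and integral over $\closure{K}$.
	It is thus the ring of locally constant functions $T \to \closure{K}$ on a profinite set $T$.
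	An element of $S$ takes values in $\closure{\Order}$, and all its values have the same image in $k$.

	We claim that every such function $a$ belongs to $S$.
	Subtracting a constant, we may assume that $a$ takes values in the maximal ideal.
	The algebra $\Order_{K}[a]$ is finite and local, so $\varpi^{n} \Order_{K}[a] \subset S$ for some $n$.
	There is an $i_{0}$ such that $a^{i} \in \varpi^{n} \Order_{K}[a]$ for $i \ge i_{0}$.
	For large $m$, the coefficients $\binom{p^{m}}{i}$ with $0 < i < i_{0}$ are divisible by $\varpi^{n}$.
	Then $(z - a)^{p^{m}}$ is a monic polynomial in $S[z]$.
	It has a root in $S$, and this root must be $a$.

	Hence $S$ is a filtered union of rings
	$S_{r} = \closure{\Order} \times_{k} \dots \times_{k} \closure{\Order}$ ($r$ factors).
	On $\Spec S_{r}[u]$ we have an exact sequence of \'etale sheaves
		\[
			0 \to \mathbf{G}_{m, S_{r}[u]}
			\to \mathbf{G}_{m, S_{r - 1}[u]} \times \mathbf{G}_{m, \closure{\Order}[u]}
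			\to \mathbf{G}_{m, k[u]} \to 0.
		\]
	It remains exact on global sections, as $\closure{\Order}^{\times} \to k^{\times}$ is surjective.
	By induction on $r$, we get $H^{q}(S_{r}[u], \Gm) = 0$.
\end{proof}

Define a sheaf $\hat{\Lambda}$ by
	\[
		\hat{\Lambda}(R) = \{\varphi \in R[u]^{\times} \mid \varphi(0) = 1\}.
	\]
The pushforward of $\Gm$ from the affine line is $\Gm \times \hat{\Lambda}$.
By Proposition \ref{prop: the line is locally acyclic} and Lemma \ref{lem: finite algebras suffice}, we have
	\begin{equation} \label{eq: cohomology of formal Witt vectors}
		R \Gamma(R[u], \Gm) = R \Gamma(R, \Gm) \oplus R \Gamma(R, \hat{\Lambda})
	\end{equation}
for every finite algebra $R$ over $\Order_{K}$ or $K$.
By a limit argument over unramified extensions,
Proposition \ref{prop: the line is locally acyclic} and \eqref{eq: cohomology of formal Witt vectors}
also hold for any perfect residue field.


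\subsection{Duality with coefficients in big Witt vectors}

Let $\Lambda_{n}$ be the smooth affine group $R \mapsto 1 + t R[t] / (t^{n + 1})$.
The inverse limit of the Greenberg transforms of the $\Lambda_{n}$ is the connected proalgebraic group
	\[
		\alg{\Lambda} \colon k' \mapsto 1 + t \alg{O}_{K}(k')[[t]].
	\]
By Cartier \cite{Car67}, the map $\chi \mapsto \chi(1 - u t)$ is an isomorphism
$\dirlim \Lambda_{n}^{\CDual} \cong \hat{\Lambda}$.
If $A$ is a finite free $R$-algebra and $a \in A$, the resulting pairing satisfies
	\begin{equation} \label{eq: Cartier pairing and norms}
		\langle \varphi, N_{A / R}(1 - a t) \rangle = N_{A / R}(\varphi(a)).
	\end{equation}
To see this, split the characteristic polynomial of $a$ over a flat cover.
Both sides are then the product of the values of $\varphi$ at its roots.

\begin{Prop} \label{prop: duality for big Witt vectors}
	We have $\dirlim_{n} \Delta(\Lambda_{n}) = 0$.
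\end{Prop}

By \eqref{eq: cohomology of formal Witt vectors} and
Proposition \ref{prop: cohomology with support of the line},
we have $R \Gamma_{x}(\Order_{K}, \hat{\Lambda}) = H^{3}_{Y}(X, \Gm)[-3]$.
The complex $R \Hom_{k}(\alg{\Lambda}, \Z[-1])$ is also concentrated in degree $3$.
So the proposition says that
	\[
		\theta \colon H^{3}_{Y}(X, \Gm) \to \Ext_{k}^{2}(\alg{\Lambda}, \Z)
	\]
is bijective.
We prove this in the next two lemmas.

For $\alpha \in \Br(X^{h}_{K})$, we write $\theta(\alpha)$ for the image of its class in $H^{3}_{Y}(X, \Gm)$.
Let $k'$ be a perfect field over $k$, let $\Order' = \alg{O}_{K}(k')$,
and let $A$ be a finite free $\Order'$-algebra.
An element $a \in A$ defines a morphism $\Spec A \to X^{h}$
and hence a class $\alpha(a) \in \Br(A[1 / \varpi])$.
By \eqref{eq: Cartier pairing and norms},
pairing with $N_{A / \Order'}(1 - a t)$ is the morphism of sheaves $\hat{\Lambda} \to \Gm$
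given by evaluation at $a$ followed by the norm.
Hence \eqref{eq: value is cup product} gives, up to a fixed sign,
	\begin{equation} \label{eq: theta is evaluation}
		\theta(\alpha) \bigl( N_{A / \Order'}(1 - a t) \bigr)
		=
		\partial N_{A / \Order'}(\alpha(a))
		\quad \text{in} \quad H^{1}(k', \Q / \Z).
	\end{equation}

We need two results of Kato.
For a henselian discrete valuation field,
let $\iota$ denote the unramified lift of Brauer classes of the residue field.
For a $1$-form $\omega$ on a field of characteristic $p$,
let $[\omega]$ denote the associated $p$-torsion Brauer class.

\begin{enumerate}
	\item[(K1)]
		(\cite[\S\S 2, 5, 6]{Kat89}.)
		The group $\Br(E)$ has an exhaustive increasing filtration $\{\fil_{n}\}_{n \ge 0}$.
		The unramified lift and the residue give
		$\fil_{0} \cong \Br(k(u)) \oplus H^{1}(k(u), \Q / \Z)$.
		A class $\alpha \in \fil_{n} \setminus \fil_{n - 1}$ with $n \ge 1$
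		has a non-zero refined Swan conductor in $\Omega^{2}_{k(u)} \oplus \Omega^{1}_{k(u)}$.
		As $\Omega^{2}_{k(u)} = 0$, this is a $1$-form $\beta$.
		It satisfies
			\[
				\{\alpha, 1 + \varpi^{n} b\} = \pm \{\iota [\bar{b} \beta], \varpi\}
				\quad \text{in} \quad H^{3}(E', \Q / \Z(2))
			\]
		for every extension $E' / E$ of henselian discrete valuation fields with prime element $\varpi$
		and every $b \in \Order_{E'}$.
	\item[(K2)]
		(\cite[\S 1]{Kat86}.)
		Let $D$ be an excellent regular local ring of dimension two with perfect residue field $k'$.
		The residue maps form a complex
			\[
				H^{3}(\Frac D, \Q / \Z(2))
				\to \bigoplus_{\mathrm{ht}\, \ideal{p} = 1} \Br(\kappa(\ideal{p}))
				\to H^{1}(k', \Q / \Z).
			\]
		The residue at $\ideal{p}$ factors through the henselization at $\ideal{p}$,
		where it sends $\{\iota \gamma, g\}$ to $v_{\ideal{p}}(g) \gamma$ up to a fixed sign.
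\end{enumerate}

The computation in the next proof is a case of the formula
found by Bright and Newton \cite{BN23} over $p$-adic fields.

\begin{Lem}
	The map $\theta$ is injective.
\end{Lem}

\begin{proof}
	Let $\alpha \in \Br(X^{h}_{K})$ have non-zero image in $\Br(E)$.
	By Proposition \ref{prop: cohomology with support of the line} and \eqref{eq: theta is evaluation},
	it is enough to find a perfect field $k'$ and a point $a \in \alg{O}_{K}(k')$
	with $\partial \alpha(a) \ne 0$.

	Suppose that $\alpha \in \fil_{0}$.
	Its residue in $H^{1}(k(u), \Q / \Z)$ is non-zero, because $\Br(k(u)) = 0$.
	Take for $k'$ the perfection of $k(u)$ and for $a$ a lift of $u$.
	Then $\partial \alpha(a)$ is this residue up to sign.

	Otherwise $\alpha \in \fil_{n} \setminus \fil_{n - 1}$ with $n \ge 1$.
	Write $\beta = \beta_{0}(u) \, du$.
	Choose $a \in \Order_{K}$ whose reduction $\bar{a}$ is neither a zero nor a pole of $\beta_{0}$.
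	Let $k'$ be the perfection of $k(\bar{c})$, where $\bar{c}$ is an indeterminate,
	and lift $\bar{c}$ to $c \in \Order' = \alg{O}_{K}(k')$.
	Let $D$ be the henselization of $\Order'[u]$ at $(\varpi, u - a)$.
	The class $\alpha$ pulls back to $\Br(D[1 / \varpi])$.
	We apply (K2) to $\{\alpha, g\}$, where
		\[
			g = 1 + \frac{\varpi^{n} c}{u - a} = \frac{u - a'}{u - a},
			\qquad
			a' = a - \varpi^{n} c.
		\]
	Away from $(\varpi)$, the only residues are $\alpha(a')$ and $- \alpha(a)$, up to a common sign.
	At $(\varpi)$, the residue is $\pm [\bar{c} \beta_{0}(u) \, du / (u - \bar{a})]$ by (K1).
	The residue of this last class is the Artin-Schreier character of $\pm \bar{c} \beta_{0}(\bar{a})$.
	It is non-zero because $\beta_{0}(\bar{a}) \in k^{\times}$ and $\bar{c}$ is an indeterminate.
	Hence $\partial \alpha(a') \ne \partial \alpha(a)$, so one of the two is non-zero.
\end{proof}

\begin{Lem}
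	The map $\theta$ is surjective.
\end{Lem}

\begin{proof}
	By \cite[Theorem 2.6.1]{Suz22}, the morphism $\theta_{K}$ is an isomorphism for $\Gm$.
	(The field $K$ and its completion have the same Galois group.)
	So we have an isomorphism $\rho \colon H^{2}(K, \Z) \to \Ext_{k}^{2}(\alg{U}_{K}, \Z)$,
	and $\rho(\chi)(v) = \partial(\chi \cup v)$ up to sign.

	For $c \in \varpi \Order_{K}$, consider the homomorphism
	$\ev_{c} \colon \alg{\Lambda} \to \alg{U}_{K}$, $w \mapsto w(c)$.
	A non-zero power series has only finitely many zeros in the maximal ideal.
	So the product of all the $\ev_{c}$ is an injection $\alg{\Lambda} \into \prod_{c} \alg{U}_{K}$
	of proalgebraic groups.
	The functor $\pi_{1}$ is left exact, since $\pi_{2} = 0$.
	Therefore the classes $\ev_{c}^{\ast} \rho(\chi)$ generate $\Ext_{k}^{2}(\alg{\Lambda}, \Z)$.

	The function $1 - c u$ is a unit on $X^{h}$.
	Put $\alpha = \chi \cup (1 - c u) \in \Br(X^{h}_{K})$.
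	We show that $\theta(\alpha) = \pm \ev_{c}^{\ast} \rho(\chi)$.
	A non-zero character of $\pi_{1}(\alg{\Lambda})$ defines an irreducible covering of $\alg{\Lambda}$,
	so it has a non-zero value at the generic point.
	It is thus enough to compare the values at points $w \in \alg{\Lambda}(k')$ for perfect fields $k'$.
	Both classes come from some $\Lambda_{n}$,
	so we may assume that $w$ is a polynomial of degree at most $n$.
	Then $w = N_{A / \Order'}(1 - a t)$ with $A = \Order'[a] / (a^{n} w(1 / a))$.
	By \eqref{eq: theta is evaluation} and the projection formula,
		\[
			\theta(\alpha)(w)
			= \partial \bigl( \chi \cup N_{A / \Order'}(1 - c a) \bigr)
			= \partial(\chi \cup w(c))
		\]
	up to a fixed sign, as required.
\end{proof}

This proves Proposition \ref{prop: duality for big Witt vectors}.

\begin{Cor} \label{cor: three basic groups}
	We have $\Delta(G) = 0$ for $G = \Ga$, $\Gm$ and $\Z / m \Z$ with $m \ge 1$.
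\end{Cor}

\begin{proof}
	We have $\Lambda_{1} = \Ga$ and exact sequences $0 \to \Ga \to \Lambda_{n + 1} \to \Lambda_{n} \to 0$.
	They give distinguished triangles
	$\Delta(\Lambda_{n}) \to \Delta(\Lambda_{n + 1}) \to \Delta(\Ga)$.
	The complex $\Delta(\Ga)$ is bounded below.
	If it were non-zero, its lowest non-zero cohomology group would inject
	into the cohomology of $\dirlim \Delta(\Lambda_{n})$.
	This contradicts Proposition \ref{prop: duality for big Witt vectors}.

	For $\Gm$, consider the square \eqref{eq: compatibility square}.
	The upper arrow is an isomorphism by \cite[Theorem 2.6.1]{Suz22}.
	The vertical arrows are isomorphisms in positive degrees,
	and the lower terms vanish in the other degrees.

	Finally, the construction of $\theta_{x}$ applies to the constant sheaf $\Z$, whose dual is $\Gm$.
	It gives the trace isomorphism $R \Gamma_{x}(\Order_{K}, \Gm) \cong \Z[-1]$.
	The case of $\Z / m \Z$ follows by the Kummer sequence.
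\end{proof}


\subsection{Dilatations}
\label{sec: dilatations}

Let $G$ be a smooth affine group over $\Order_{K}$ and $H \subset G_{k}$ a smooth subgroup.
We denote by $G^{H}$ the dilatation of $G$ along $H$ (\cite[\S 3.2]{BLR90}).
It is a smooth affine group.
Its points in a flat $\Order_{K}$-algebra are the points of $G$ that lie in $H$ modulo $\varpi$.
Put $G_{0} = G$, and let $G_{n + 1}$ be the dilatation of $G_{n}$ at the origin of its special fiber.
For $n \ge 1$, the special fiber of $G_{n}$ is a vector group.

\begin{Lem} \label{lem: limit of dilatations}
	We have $\dirlim_{n} \Delta(G_{n}) = 0$.
\end{Lem}

\begin{proof}
	The Greenberg transform $\alg{G}_{n}$ is the $n$-th congruence subgroup of $\alg{G}$.
	Thus $\invlim \alg{G}_{n} = 0$ and $\dirlim R \Hom_{k}(\alg{G}_{n}, \Z) = 0$.

	Let $I \subset \Order_{K}[G]$ be the augmentation ideal.
	The union of the rings $\Order_{K}[G_{n}]$ is $\Order_{K} \oplus I[1 / \varpi]$.
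	So an element of $\dirlim G_{n}^{\CDual}(R)$ is a group-like element $1 + f$
	with $f \in I \tensor R[1 / \varpi]$.
	This means that $\dirlim G_{n}^{\CDual} = j_{\ast} G_{K}^{\CDual}$.
	This sheaf has no cohomology with support by Lemma \ref{lem: pushforward from the generic fiber}.
\end{proof}

\begin{Lem} \label{lem: invariance under dilatation}
	Let $L$ be a smooth affine group over $\Order_{K}$ with $\Delta(L) = \Delta(L_{1}) = 0$.
	Let $q \colon G_{k} \to L_{k}$ be a smooth surjective homomorphism with kernel $H$.
	Then $\Delta(G) \to \Delta(G^{H})$ is an isomorphism.
\end{Lem}

\begin{proof}
	Let $P$ be the dilatation of $G \times L$ along the graph $Z$ of $q$.
	The projections from $Z$ to $G_{k}$ and to $L_{k}$ are smooth and surjective.
	For either projection, $Z$ is therefore locally cut out in the special fiber
	by a part $z_{1}, \dots, z_{r}$ of a system of relative \'etale coordinates.
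	Then $P$ is obtained by adjoining $z_{1} / \varpi, \dots, z_{r} / \varpi$.
	It follows that $P \to G$ and $P \to L$ are smooth and surjective,
	and that the dilatation commutes with restriction to the zero sections.
	We obtain exact sequences
		\[
			0 \to L_{1} \to P \to G \to 0,
			\qquad
			0 \to G^{H} \to P \to L \to 0.
		\]
	Hence both morphisms $\Delta(G) \to \Delta(P) \to \Delta(G^{H})$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main, integers}]
	Let $G$ be smooth.
	Choose smooth subgroups $G_{k} = H_{0} \supset \dots \supset H_{r} = 0$
	whose successive quotients are $\Ga$, $\Gm$ or $\Z / m \Z$.
	The group $G^{H_{i + 1}}$ is the dilatation of $G^{H_{i}}$ along the kernel of the smooth surjection
		\[
			(G^{H_{i}})_{k} \to H_{i} \to H_{i} / H_{i + 1}.
		\]
	Thus $G_{1} \to G$ is a composite of dilatations of the kind
	considered in Lemma \ref{lem: invariance under dilatation}, with $L = \Ga$, $\Gm$ or $\Z / m \Z$.

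	That lemma applies to $L = \Ga$ by Corollary \ref{cor: three basic groups}, since $L_{1} \cong \Ga$.
	Suppose that $G_{k}$ is connected and unipotent, possibly trivial.
	Then only $L = \Ga$ is needed,
	so all the morphisms $\Delta(G_{n}) \to \Delta(G_{n + 1})$ are isomorphisms.
	Lemma \ref{lem: limit of dilatations} gives $\Delta(G) = 0$.

	In particular, $\Delta(L_{1}) = 0$ for every smooth $L$.
	By Corollary \ref{cor: three basic groups},
	Lemma \ref{lem: invariance under dilatation} now applies to $L = \Gm$ and $L = \Z / m \Z$ as well.
	Hence $\Delta(G) \cong \Delta(G_{1}) = 0$ for every smooth $G$.
\end{proof}


\subsection{Finite residue fields}

From now on, $\Order_{K}$ is again complete with perfect residue field.

\begin{proof}[Proof of Corollary \ref{cor: main, finite residue field}]
	First let $G$ be smooth with connected special fiber.
	By Lang's theorem, $R \Gamma(\Order_{K}, G)$ is the profinite group $\alg{G}(k)$ in degree $0$.
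	The Lang isogeny gives an exact sequence
		\[
			0 \to \pi_{1}(\alg{G}_{\closure{k}})
			\xrightarrow{\mathrm{Frob} - 1} \pi_{1}(\alg{G}_{\closure{k}})
			\to \alg{G}(k) \to 0.
		\]
	By Galois descent, $R \Hom_{k}(\alg{G}, \Z)$ is therefore
	the Pontryagin dual of $\alg{G}(k)$ in degree $2$.
	The pairing is given by the values at $k$-points.
	So the claim follows from Theorem \ref{thm: main, integers} and \eqref{eq: value is cup product}.

	In general, Lemma \ref{lem: smooth resolution} represents $R \Gamma(\Order_{K}, G)$
	by the complex of profinite groups $G^{0}(\Order_{K}) \to G^{1}(\Order_{K})$.
	We conclude by Proposition \ref{prop: Cartier duality is exact} and the five lemma.
\end{proof}


\section{Duality for the local field}
\label{sec: duality for the field}

\subsection{Cohomology of the Cartier dual of $\Ga$}

Consider the Verschiebung $\Lambda_{n} \into \Lambda_{p n}$, $w(t) \mapsto w(t^{p})$.
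The coefficients of $t^{i}$ in $- t w' / w$, for $i \le p n$ prime to $p$,
identify its cokernel with a product of copies of $\Ga$.
Dualizing and passing to the limit, we get an exact sequence
	\begin{equation} \label{eq: dual of Ga and Frobenius}
		0 \to \bigoplus_{p \nmid i} \Ga^{\CDual} \to \hat{\Lambda} \xrightarrow{F} \hat{\Lambda} \to 0,
		\qquad
		F(1 - b u) = 1 - b^{p} u.
	\end{equation}
It is exact already in the fppf topology.
Indeed, over a finite free extension,
a section of $\hat{\Lambda}$ is a product of factors $1 - b u$ with $b$ nilpotent,
and we may adjoin $p$-th roots of the elements $b$.

\begin{Prop} \label{prop: split and fppf cohomology of duals}
	For an affine group $G$ over $K$,
	the split and fppf cohomology of $K$ with coefficients in $G^{\CDual}$ agree.
	The same holds over $\Order_{K}$ for $G = \Ga$.
\end{Prop}

\begin{proof}
	By Lemma \ref{lem: finite algebras suffice}, it is enough to show that
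	the classes in $H^{q}(R, G^{\CDual})$ die fppf locally,
	for $q \ge 1$ and $R$ finite over the base.
	For $G = \Ga$, this follows from
	\eqref{eq: dual of Ga and Frobenius}, \eqref{eq: cohomology of formal Witt vectors}
	and Proposition \ref{prop: the line is locally acyclic}.
	If $G$ is finite or of multiplicative type, then $G^{\CDual}$ is finite or locally constant,
	and we use Proposition \ref{prop: comparison with etale cohomology} and Lemma \ref{lem: smooth resolution}.
	The property is stable under extensions by Proposition \ref{prop: Cartier duality is exact}.
	Every affine group over $K$ is a successive extension of
	a group of multiplicative type and subgroups of $\Ga$ (\cite[IV, \S 3, 1.1 and \S 2, 2.5]{DG70}),
	and the proper subgroups of $\Ga$ are finite.
\end{proof}

The scalar multiplication on $\Ga$ makes $R \Gamma(\Order_{K}, \Ga^{\CDual})$ a complex of $\Order_{K}$-modules.
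The first part of the next result is an integral analogue of
Rosengarten's computation of $H^{2}(K, \Ga^{\CDual})$ in \cite{Ros23}.

\begin{Prop} \label{prop: cohomology of the dual of Ga}
	The complex $R \Gamma(\Order_{K}, \Ga^{\CDual})$ is isomorphic to
	$\Order_{K}[-2]$ in equal characteristic
	and to $(K / \Order_{K})[-3]$ in mixed characteristic.
\end{Prop}

\begin{proof}
	Suppose that $K$ has mixed characteristic.
	Every covering of $\closure{K}$ has a section, and $\Ga^{\CDual}(\closure{K}) = 0$.
	Hence $R \Gamma(K, \Ga^{\CDual}) = 0$ by Galois descent.
	Theorem \ref{thm: main, integers} then gives
	$R \Gamma(\Order_{K}, \Ga^{\CDual}) = R \Hom_{k}(\alg{O}_{K}, \Z)[-1]$.
	The Artin-Schreier isogeny gives $R \Hom_{k}(\Ga, \Z) \cong k[-2]$
	(\cite[\S 8]{Ser60}; see the proof of \cite[Lemma 2.7.4]{Suz22}).
	So $R \Hom_{k}(\alg{O}_{K}, \Z)$ is a torsion $\Order_{K}$-module in degree $2$,
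	on which $\varpi$ is surjective with kernel $k$.
	This module is $K / \Order_{K}$.

	Now let $\Order_{K} = k[[\varpi]]$ and $\delta = d / d \varpi$.
	The map $F$ raises the coefficients of a polynomial to the $p$-th power.
	Under \eqref{eq: cohomology of formal Witt vectors},
	it is thus induced by the inclusion $\Order_{K}^{p}[u] \subset \Order_{K}[u]$.
	Let $X \to X'$ be the corresponding homeomorphism of affine schemes.
	We have the standard Cartier exact sequence of \'etale sheaves
		\[
			0 \to \Order_{X'}^{\times} \to \Order_{X}^{\times}
			\xrightarrow{g \mapsto \delta g / g} \Order_{X}
			\xrightarrow{f \mapsto f^{p} + \delta^{p - 1} f} \Order_{X'} \to 0.
		\]
	With \eqref{eq: dual of Ga and Frobenius}, it identifies
	$\bigoplus_{p \nmid i} R \Gamma(\Order_{K}, \Ga^{\CDual})$ with the complex
		\[
			u \Order_{K}[u] \to u \Order_{K}^{p}[u],
			\qquad
			a u^{n} \mapsto a^{p} u^{p n} + (\delta^{p - 1} a) u^{n},
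		\]
	placed in degrees $1$ and $2$.
	Looking at the terms of highest degree,
	we see that this map is injective with cokernel $\bigoplus_{p \nmid i} \Order_{K}^{p} u^{i}$.
	So the only non-zero cohomology group is $M = H^{2}(\Order_{K}, \Ga^{\CDual})$.
	Identifying $\Order_{K}^{p}$ with $\Order_{K}$ by Frobenius, we get
		\[
			\bigoplus_{p \nmid i} M \cong \bigoplus_{p \nmid i} \Order_{K}.
		\]

	For $c \in \Order_{K}$, let $\sigma_{c}$ be the endomorphism
	$\varphi(u) \mapsto \varphi(c u)$ of $\hat{\Lambda}$.
	We have $F \sigma_{c} = \sigma_{c^{p}} F$,
	and the substitution $u \mapsto c^{p} u$ commutes with $\delta$.
	Hence the isomorphism above is compatible with $\sigma_{c}$,
	which acts on the $i$-th summand of either side by $c^{i}$.
	In particular, $M$ is torsion-free.
	For $i > 1$ prime to $p$, the element $(c + 1)^{i} - c^{i} - 1$ is non-zero for some $c$.
	So on either side, the summand $i = 1$ is the common kernel of
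	the operators $\sigma_{c + 1} - \sigma_{c} - 1$.
	Thus $M \cong \Order_{K}$ as $\Order_{K}$-modules.
\end{proof}


\subsection{Duality with coefficients in an affine group}

By Proposition \ref{prop: split and fppf cohomology of duals},
we may prove Theorem \ref{thm: main, field} using the split topology.

\begin{Lem} \label{lem: Ga over the field}
	We have $\Delta_{K}(\Ga) = 0$ in equal characteristic
	and $\Delta_{K}(\Ga) \cong K[-2]$ in mixed characteristic.
\end{Lem}

\begin{proof}
	Multiplication by $\varpi$ acts on the square \eqref{eq: compatibility square} for $\Ga$.
	We take the derived inverse limit along it.
	The upper row does not change, since $\varpi$ acts invertibly there.
	The right vertical arrow becomes an isomorphism,
	since $R \alg{\Gamma}(K, \Ga) = \alg{K}$ is the direct limit of $\alg{O}_{K}$ along $\varpi$.
	The lower arrow is an isomorphism by Theorem \ref{thm: main, integers}.
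	Hence $\Delta_{K}(\Ga)$ is the limit of the cone of the left vertical arrow:
		\[
			\Delta_{K}(\Ga) \cong R \invlim_{\varpi} R \Gamma(\Order_{K}, \Ga^{\CDual})[1].
		\]
	As $\Order_{K}$ is complete, we have
	$R \invlim_{\varpi} \Order_{K} = 0$ and $R \invlim_{\varpi} K / \Order_{K} = K$.
	We conclude by Proposition \ref{prop: cohomology of the dual of Ga}.
\end{proof}

The next case is known (compare \cite{Suz20}).
We recall how it follows from \cite{Suz22}.

\begin{Lem} \label{lem: multiplicative type over the field}
	We have $\Delta_{K}(G) = 0$ if $G$ is of multiplicative type.
\end{Lem}

\begin{proof}
	For finite $G$, this is \cite[Theorem 2.7.1]{Suz22}.
	Let $G = \Res_{L / K} \Gm$ with $L / K$ finite separable.
	Since $v_{K} \circ N_{L / K}$ is the trace of $v_{L}$ for the residue extension,
	$\theta_{K}$ is identified with the morphism $\theta_{L}$ for $\Gm$.
	That is an isomorphism by \cite[Theorem 2.6.1]{Suz22}.
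	If $T$ is any torus, Artin's induction theorem gives an isogeny between $T^{n} \times T_{1}$ and $T_{2}$,
	where $n \ge 1$ and $T_{1}$, $T_{2}$ are products of such Weil restrictions.
	Hence $\Delta_{K}(T) = 0$.
	A general $G$ is an extension of a finite group of multiplicative type by a torus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main, field}]
	In mixed characteristic, $G$ is the product of $\Ga^{r}$ and a group of multiplicative type,
	so the two lemmas give the result.

	In equal characteristic, a proper subgroup $N \subset \Ga$ has quotient isomorphic to $\Ga$
	(\cite[IV, \S 2, 1.1]{DG70}).
	So $\Delta_{K}(N) = 0$ by Lemma \ref{lem: Ga over the field}.
	Since $G$ is a successive extension of a group of multiplicative type and subgroups of $\Ga$,
	Lemmas \ref{lem: Ga over the field} and \ref{lem: multiplicative type over the field}
	give $\Delta_{K}(G) = 0$.
\end{proof}

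\begin{Rmk} \label{rmk: non-affine groups} \leavevmode
	\begin{enumerate}
		\item
			Let $G$ be an affine group over $\Order_{K}$.
			In mixed characteristic, assume that $G_{K}$ is of multiplicative type, for example finite.
			Then both horizontal arrows of \eqref{eq: compatibility square} are isomorphisms.
			Taking the fibers of the vertical arrows gives a third duality,
				\[
					R \Gamma(\Order_{K}, G^{\CDual})
					\cong
					R \Hom_{k}(R \alg{\Gamma}_{x}(\Order_{K}, G), \Z[-1]).
				\]
			So the duality of \cite{Suz22} for a finite Galois module
			extends to an isomorphism of localization triangles
			for every flat affine model of finite type, finite or not.
		\item
			Let $K$ have equal characteristic,
			and let $G$ be an extension of an abelian variety $A$ by an affine group $L$ over $K$.
			The natural dual of $G$ is $G^{\vee} = \tau_{\le 1} R \sheafhom(G, \Gm)$ in the fppf topology.
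			By \cite[\S 2.2]{Ros23}, we have $\sheafext^{1}(L, \Gm) = 0$.
			Hence there is a distinguished triangle $A^{t}[-1] \to G^{\vee} \to L^{\CDual}$,
			where $A^{t}$ is the dual abelian variety.
			By Theorem \ref{thm: main, field},
			the duality morphisms for $G$ and for $A$ have the same cone on $\Spec k^{\rat}_{\et}$.
			This reduces such groups to abelian varieties, which are the subject of \cite{Suz20}.
	\end{enumerate}
\end{Rmk}


\end{document}
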